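\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\MH}{\textsc{MinimumHybridization}}
\DeclareMathOperator{\lca}{lca}

\title[Hybridization number and directed feedback vertex set]{Killing cycles between consecutive leaves: a short proof relating hybridization number and directed feedback vertex set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
\noindent
Kelk, van Iersel, Leki\'c, Linz, Scornavacca and Stougie proved that the hybridization number of two rooted binary phylogenetic trees can be approximated within a constant factor in polynomial time exactly when directed feedback vertex set (DFVS) can. We give a short, self-contained proof of both directions that uses no agreement forests, kernels or auxiliary approximation algorithms. One tree is drawn in the plane, and its pairs of consecutive leaves become the vertices of a directed graph. The feedback vertex number of this graph lies between the hybridization number and twice that number. A $c$-approximation for DFVS therefore gives a $2c$-approximation for hybridization number, where the original proof gave $6c$. In the other direction, a construction with a single type of chain turns a $c$-approximation for hybridization number into a $(c+\epsilon)$-approximation for DFVS. It also applies to ratios that grow with the input.
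\end{abstract}

\maketitle

\section{Introduction}
\noindent
A \emph{rooted phylogenetic tree} describes how a set $X$ of taxa descends from a common ancestor. When lineages have merged, for instance by hybridization, different genes may follow different trees. These can be combined in a \emph{hybridization network}, in which a vertex may have several parents. The problem \MH{} asks for a network that contains two given binary trees and has as few merging events as possible. The optimum is the \emph{hybridization number} of the two trees. Bordewich and Semple showed that computing it is APX-hard~\cite{BS07a} and fixed parameter tractable~\cite{BS07b}.

Kelk et al.~\cite{CycleKiller} tied the approximability of this problem to that of Directed Feedback Vertex Set (DFVS), in which a directed graph must be made acyclic by removing as few vertices as possible. They proved that a $c$-approximation for DFVS yields a $6c$-approximation for \MH{}, and that a $c$-approximation for \MH{} yields a $(c+\epsilon)$-approximation for DFVS for every $\epsilon>0$. Thus either both problems are in APX or neither is.

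Both of their reductions pass through the characterization of the hybridization number by \emph{acyclic agreement forests}, due to Baroni et al.~\cite{Baroni}. The first also needs the subtree and chain reductions of~\cite{BS07b}, a sharpened bound on the resulting kernel, and a detour through weighted DFVS. The second needs a lemma that normalizes forests on chains, and three types of chain of two different lengths.

The simplest later proof of the first direction that we know is due to van Iersel, Kelk, Leki\'c and Scornavacca~\cite{Practical}; see~\cite{Nonbinary} for nonbinary trees. It computes an approximately maximum agreement forest and then uses DFVS to break the cycles of that forest. This removes the kernel, but it still relies on~\cite{Baroni}, and it adds an approximation algorithm for agreement forests, such as the 3-approximation of~\cite{Whidden} or the 2-approximation of~\cite{Olver}. We know of no later simplification of the second direction.

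In this article we prove both directions from the definitions. The main new ingredient is a directed graph $G$ that can be read directly off the two trees. Its vertices are the pairs of consecutive leaves in a drawing of the first tree, and each possible arc is decided by looking at no more than four leaves. If $r$ is the hybridization number and $\tau(G)$ is the minimum size of a feedback vertex set, then
\[
r\le \tau(G)\le 2r.
\]
The upper bound holds because a reticulation separates at most two consecutive pairs. The lower bound holds because a sink among the surviving pairs exposes a subtree common to both trees. This gives the first direction with $2c$ in place of $6c$. Our aim is the proof rather than the constant. With an $a$-approximation for agreement forests, the ratio stated in~\cite{Practical} is $(a+1)c$, but the inequalities there also give $a+c$, which is better than $2c$ for large $c$.

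For the second direction we keep the idea of~\cite{CycleKiller} of encoding a directed graph by long chains. We use one chain for each vertex and each arc, all of the same length, and we read the feedback vertex set straight from the network. The length need not depend on $c$. As a result the reduction also transfers logarithmic ratios, a case that~\cite{CycleKiller} left open.

Several of our tools are familiar. Cutting a network at its reticulations, and adding one reticulation for each subtree that is reattached, go back to~\cite{Baroni}; see also the tree components of~\cite{Gunawan}. Procedures that eliminate pendant subtrees or cherries appear in~\cite{MSOL,LinzSemple}. The double covering of a tree by the paths between consecutive leaves is classical~\cite{SempleSteel}. Conflicting triples are standard in work on agreement forests (e.g.~\cite{Olver}), and one of our two arc rules is modelled on the graph in~\cite{Practical}. The few facts that we need about these tools are proved below.

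A recent preprint~\cite{OpenAI} shows that DFVS is NP-hard to approximate within any constant factor. Neither reduction uses this result. It appears only in the last corollary.

Section~\ref{sec:prelim} contains the definitions and a way of building networks. Section~\ref{sec:cut} proves the one lemma about arbitrary networks that both reductions need. The reduction to DFVS is in Section~\ref{sec:todfvs} and the reduction from DFVS is in Section~\ref{sec:fromdfvs}.

\section{Preliminaries}\label{sec:prelim}

{\bf Phylogenetic Trees.}
A \emph{tree on $X$} is a rooted tree, directed away from its root, whose leaves are the elements of $X$ (the \emph{taxa}) and whose other vertices have two children each. A vertex is \emph{below} $v$ if it is a descendant of $v$, possibly $v$ itself. A vertex together with everything below it forms a \emph{pendant subtree}. For $Y\subseteq X$, the \emph{restriction} $\cT|Y$ is the smallest subtree of $\cT$ connecting $Y$, with all vertices that have only one child suppressed.

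A \emph{pair} is a set $p$ of two taxa, and $\lca_\cT(p)$ is their lowest common ancestor in $\cT$. Given two trees $\cT$ and $\cT'$ on $X$, a taxon $z\notin p$ \emph{conflicts} with $p$ if
\[
\cT|(p\cup\{z\})\ne\cT'|(p\cup\{z\}).
\]

{\bf Hybridization Networks.}
A \emph{network on $X$} is a directed acyclic graph $\cH$ with exactly one source, the root $\rho$, and with $X$ as its set of sinks. No vertex with fewer than two parents may have exactly one child. A vertex with at least two parents is a \emph{reticulation}. Writing $d^-(v)$ for the indegree of $v$, put
\[
h(\cH)=\sum_{v\ne\rho}(d^-(v)-1).
\]
In particular, $\cH$ has at most $h(\cH)$ reticulations. The network \emph{displays} $\cT$ if some subgraph of it, called an \emph{embedding} of $\cT$, is a subdivision of $\cT$ with the same leaf labels. We identify each vertex of $\cT$ with its copy in the embedding.

\smallskip
\noindent{\bf Problem:} \MH\\
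\noindent{\bf Instance:} Trees $\cT$ and $\cT'$ on the same set $X$.\\
\noindent{\bf Solution:} A network $\cH$ on $X$ displaying both trees.\\
\noindent{\bf Objective:} Make $h(\cH)$ as small as possible. The minimum is denoted by $h(\cT,\cT')$.

\smallskip
\noindent{\bf Problem:} DFVS\\
\noindent{\bf Instance:} A directed graph $D$.\\
\noindent{\bf Solution:} A \emph{feedback vertex set} (FVS), that is, a vertex set $F$ such that $D-F$ is acyclic.\\
\noindent{\bf Objective:} Make $|F|$ as small as possible. The minimum is denoted by $\tau(D)$.

\smallskip
A \emph{$c$-approximation} is a polynomial-time algorithm that returns a solution of value at most $c$ times the optimum.

{\bf Shrinking and Deleting.}
We use two operations, each applied to both trees at once. To \emph{shrink} a common pendant subtree is to replace it by one new leaf. To \emph{delete} a taxon $z$, when $|X|\ge2$, is to restrict both trees to $X\setminus\{z\}$.

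\begin{lemma}\label{lem:build}
Given a sequence of these operations that reduces $\cT$ and $\cT'$ to a single leaf and contains $k$ deletions, one can construct in polynomial time a network $\cH$ that displays both trees and has $h(\cH)=k$.
\end{lemma}

\begin{proof}
Start from the single leaf and undo the operations in reverse order, maintaining a network with embeddings of the two current trees. To undo a shrink, put the subtree back in place of its leaf.

To undo the deletion of $z$, first give the root of the network a temporary parent. Let $s$ be the sibling that $z$ had in the first tree. Subdivide the edge by which the embedding of that tree enters $s$, or any edge entering $s$ if $s$ is the root of the embedding. Then do the same for the second tree. Make the two new vertices the parents of a new reticulation with child $z$, and remove the temporary parent. The result is a network, both embeddings extend to $z$, and $h$ has grown by one.
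\end{proof}

\section{Cutting a network at its reticulations}\label{sec:cut}

Let $\cH$ be a network that displays $\cT$ and $\cT'$, and fix an embedding of each. Removing all edges that enter reticulations splits $\cH$ into rooted trees, which we call \emph{pieces}. A pair $p$ is \emph{intact} if its two taxa lie in the same piece. In that case $m(p)$ denotes their lowest common ancestor in that piece. These notions depend only on $\cH$, so no algorithm below has to find embeddings in a given network.

\begin{lemma}\label{lem:cut}
The following statements hold.
\begin{enumerate}
\item[(i)] One can mark at most $h(\cH)$ edges of $\cT$ so that, for every pair that is not intact, the path in $\cT$ between its taxa contains a marked edge.
\item[(ii)] Let $p$ and $q$ be intact pairs. Then $m(p)$ is a proper ancestor of $m(q)$ in $\cH$ if
\begin{enumerate}
\item[(a)] $\lca(p)$ is a proper ancestor of $\lca(q)$ in $\cT$ or in $\cT'$, or
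\item[(b)] some taxon of $q$ conflicts with $p$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Mark an edge of $\cT$ if its path in the embedding uses an edge that enters a reticulation. The embedding enters each reticulation at most once, so at most $h(\cH)$ edges are marked. A path of unmarked edges is embedded within one piece.

(ii) Extend the embedding of $\cT$ to a spanning tree $\cS$ of $\cH$, by choosing one incoming edge for each vertex other than $\rho$ that does not yet have one. Lowest common ancestors of taxa and restrictions to taxa are the same in $\cS$ as in $\cT$. Define $\cS'$ from $\cT'$ in the same way. Each edge of a piece is the only edge of $\cH$ entering its head, so every piece is a subtree of both $\cS$ and $\cS'$. Hence $m(p)=\lca_\cT(p)=\lca_{\cT'}(p)$, and likewise for $q$. This settles~(a).

For~(b), let $z\in q$ conflict with $p$. Then $z$ is not in the piece of $p$, since otherwise that piece would determine both restrictions to $p\cup\{z\}$. Also, $z$ is below $m(p)$ in $\cS$ or in $\cS'$, since otherwise the taxa of $p$ would be siblings in both restrictions. So there is a directed path from $m(p)$ to $z$, and it starts outside the piece of $z$. It can enter that piece only at its root, which is $m(q)$ or an ancestor of $m(q)$.
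\end{proof}

\section{A factor-2 reduction from \MH{} to DFVS}\label{sec:todfvs}

This section establishes the first direction.

\begin{theorem}\label{thm:todfvs}
Let $c\ge1$. Every $c$-approximation for DFVS yields a $2c$-approximation for \MH.
\end{theorem}

Let $\cT$ and $\cT'$ be trees on $n$ taxa. Draw $\cT$ in the plane and order the taxa from left to right, so that the taxa below any vertex of $\cT$ form an interval. A \emph{gap} is a pair of consecutive taxa. Let $G$ be the directed graph on the $n-1$ gaps that has an arc from $p$ to $q$ whenever
\begin{itemize}
\item[(A1)] $\lca_\cT(p)$ is a proper ancestor of $\lca_\cT(q)$, or
\item[(A2)] some taxon of $q$ conflicts with $p$.
\end{itemize}
Whether this arc is present depends only on the restrictions of the two trees to $p\cup q$.

\begin{lemma}\label{lem:upper}
$\tau(G)\le 2h(\cT,\cT')$.
\end{lemma}

\begin{proof}
Take an optimal network $\cH$, and let $F$ be the set of gaps that are not intact. By Lemma~\ref{lem:cut}(ii), along every arc of $G-F$ the vertex $m(\cdot)$ moves to a proper descendant in $\cH$. As $\cH$ is acyclic, $F$ is an FVS.

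An edge of $\cT$ lies on the path between the taxa of a gap only if exactly one of these taxa is below the edge. The taxa below the edge form an interval, so there are at most two such gaps. Lemma~\ref{lem:cut}(i) now gives $|F|\le 2h(\cH)$.
\end{proof}

\begin{lemma}\label{lem:lower}
From an FVS $F$ of $G$, one can construct in polynomial time a network $\cH$ that displays $\cT$ and $\cT'$ and has $h(\cH)\le|F|$.
\end{lemma}

\begin{proof}
Let $K$ be the set of gaps outside $F$, so that $K$ induces an acyclic subgraph and $|F|=n-1-|K|$. By Lemma~\ref{lem:build}, it suffices to reduce the trees to a single leaf with at most $n-1-|K|$ deletions. We do so by induction on $n$, with the smaller trees inheriting the drawing. For $n=1$ there is nothing to do, so let $n\ge2$.

\smallskip
\noindent\emph{Case 1: some taxon lies in no gap of $K$.} Delete it. The members of $K$ are still gaps, with the same arcs among them. By induction, $n-2-|K|$ further deletions suffice.

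\smallskip
\noindent\emph{Case 2: every taxon lies in a gap of $K$.} Choose $p=\{x,y\}\in K$ with no arc to a member of $K$. Let $u=\lca_\cT(p)$, and let $u_x$ and $u_y$ be the children of $u$ that lead to $x$ and $y$. Define $u'$, $u'_x$ and $u'_y$ in $\cT'$ in the same way. We claim that the pendant subtrees at $u$ and $u'$ are equal.

By~(A2), no taxon conflicts with $p$. The restriction $\cT|\{x,y,z\}$ records whether $z$ is below $u_x$, below $u_y$, or below neither, and the same is true in $\cT'$. So $u_x$ and $u'_x$ have the same taxa below them, as do $u_y$ and $u'_y$.

By~(A1), no gap of $K$ has both of its taxa below $u_x$. Hence there are at most two taxa below $u_x$, because an interior taxon of that interval would lie in no gap of $K$. The same holds for $u_y$. There is only one tree on a given set of one or two taxa, so the claim follows.

Shrink this common subtree. Every gap of $K\setminus\{p\}$ has at most one taxon in it, and remains a gap once that taxon is replaced by the new leaf. No new arcs arise among these gaps. Indeed, their lowest common ancestors in $\cT$ are unchanged, and a conflict on three leaves of the smaller trees is still a conflict when the new leaf is replaced by any taxon of the subtree. We have lost one gap of $K$ and at least one taxon, so by induction $(n-1)-1-(|K|-1)=n-1-|K|$ deletions suffice.

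\smallskip
Each step takes polynomial time, and there are fewer than $n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:todfvs}]
Construct $G$, run the $c$-approximation on it, and apply Lemma~\ref{lem:lower} to the resulting FVS $F$. By Lemma~\ref{lem:upper}, the network obtained satisfies
\[
h(\cH)\le|F|\le c\,\tau(G)\le 2c\,h(\cT,\cT').\qedhere
\]
\end{proof}

As an example, take $\cT=((((1,2),3),4),5)$ and $\cT'=((((1,3),4),5),2)$. The trees differ but become equal when taxon $2$ is deleted, so $h(\cT,\cT')=1$. The gaps $\{1,2\}$ and $\{3,4\}$ form a 2-cycle in $G$, and so do $\{2,3\}$ and $\{4,5\}$. Thus the factor $2$ in Lemma~\ref{lem:upper} cannot be lowered.

The proof does not require $c$ to be constant, so we also recover the algorithmic consequence drawn in~\cite{CycleKiller}.

\begin{corollary}
\MH{} has an $O(\log r\log\log r)$-approximation, where $r=h(\cT,\cT')$.
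\end{corollary}

\begin{proof}
Even et al.~\cite{Even}, building on Seymour~\cite{Seymour}, approximate DFVS within a factor $O(\log\tau^*\log\log\tau^*)$, where $\tau^*$ is the optimum of the fractional relaxation. For the graph $G$ we have $\tau^*\le\tau(G)\le2r$.
\end{proof}

\section{A reduction from DFVS to \MH{} with arbitrarily small loss}\label{sec:fromdfvs}

We turn to the converse.

\begin{theorem}\label{thm:fromdfvs}
Let $c\ge1$ and $\epsilon>0$. Every $c$-approximation for \MH{} yields a $(c+\epsilon)$-approximation for DFVS.
\end{theorem}

\begin{proof}
Let $D=(V,A)$ be a directed graph, and put $N=|V|+|A|$ and $\tau=\tau(D)$. If $D$ is acyclic we return the empty set, so assume $\tau\ge1$. Let $\ell\ge2$ be an integer to be chosen later. For each $w\in V\cup A$, create a \emph{chain} $Z_w$, which is a list of $\ell$ new taxa.

To \emph{stack} a chain $(z_1,\dots,z_\ell)$ on a tree $\cR$ is to form the tree
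\[
(\cdots((\cR,z_1),z_2),\dots,z_\ell),
\]
where $(\cdot,\cdot)$ gives its two arguments a common parent. If $\cR$ is empty, we read $(\cR,z_1)$ as $z_1$ and call the result the \emph{caterpillar} of the chain. To \emph{join} some trees is to substitute them for the leaves of an arbitrary binary tree. The join of no trees is empty. We build two trees as follows.
\begin{itemize}
\item For each $v\in V$, join the caterpillars of the chains $Z_e$ with $e$ leaving $v$, and stack $Z_v$ on the result. Let $\cT$ be a join of these $|V|$ trees.
\item For each $v\in V$, take the caterpillar of $Z_v$, and stack on it, one after another, the chains $Z_e$ with $e$ entering $v$. Let $\cT'$ be a join of these $|V|$ trees.
\end{itemize}
Thus, for each arc $e=(u,v)$, the chain $Z_u$ lies above $Z_e$ in $\cT$, and $Z_e$ lies above $Z_v$ in $\cT'$. Here ``above'' means that the lowest common ancestor of any pair in the first chain is a proper ancestor of that of any pair in the second. Both trees restrict to the same caterpillar on each chain, and the subtrees of $\cT$ that connect different chains are disjoint.

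\smallskip
\noindent{\bf Claim 1.} $h(\cT,\cT')\le\ell\tau+N$.

Let $F$ be a minimum FVS of $D$. List the vertices of $F$ first, and then the others in reverse topological order of $D-F$. Each $v\notin F$ then comes after the heads of all arcs leaving it. For each $v$ in turn, remove from both trees first $Z_v$ and then the chains of the arcs entering $v$, in the order in which they were stacked. Stop when one leaf is left.

When its turn comes, an arc chain $Z_e$ forms a common pendant subtree: it was stacked on nothing in $\cT$, and the chains under it in $\cT'$ are gone. The same holds for $Z_v$ with $v\notin F$: it was stacked on nothing in $\cT'$, and the chains under it in $\cT$ were removed together with the heads of their arcs. So each of these chains can be removed by one shrink and one deletion. Each of the other $\tau$ chains can be removed by $\ell$ deletions. Lemma~\ref{lem:build} gives the claim.

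\smallskip
\noindent{\bf Claim 2.} From a network $\cH$ that displays $\cT$ and $\cT'$, one can compute in polynomial time an FVS $U$ of $D$ with $(\ell-1)|U|\le h(\cH)$.

Call a chain \emph{broken} if it contains no intact pair. Let $U$ consist of the vertices whose chains are broken and the heads of the arcs whose chains are broken.

Suppose that $D-U$ has a cycle. Then we can choose an intact pair in the chain of each vertex and each arc of the cycle. Each of these chains lies above the next in $\cT$ or in $\cT'$. By Lemma~\ref{lem:cut}(ii)(a), the vertices $m(\cdot)$ of the chosen pairs lie on a closed directed walk in $\cH$ of positive length, which is impossible. So $U$ is an FVS.

The marked edges of Lemma~\ref{lem:cut}(i) separate the $\ell$ taxa of a broken chain from one another. Hence the subtree of $\cT$ that connects this chain contains at least $\ell-1$ marked edges. These subtrees are disjoint and there are at least $|U|$ broken chains, which proves the claim.

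\smallskip
Now fix an integer $k\ge c/\epsilon$ and take $\ell=k(N+1)+1$. The trees have $\ell N$ taxa and are built in polynomial time. Run the $c$-approximation on them and apply Claim~2 to its output. By Claim~1 and $\tau\ge1$,
\[
|U|\le\frac{c(\ell\tau+N)}{\ell-1}\le c\tau\,\frac{\ell+N}{\ell-1}=\Bigl(1+\frac1k\Bigr)c\tau\le(c+\epsilon)\tau.\qedhere
\]
\end{proof}

Theorems~\ref{thm:todfvs} and~\ref{thm:fromdfvs} together give the main theorem of~\cite{CycleKiller}: \MH{} is in APX if and only if DFVS is.

Kelk et al.\ remark that their reduction from DFVS is limited to constant ratios, so that a logarithmic ratio might be achievable for \MH{} but not for DFVS. The construction above rules this out.

\begin{corollary}
An $\alpha(|X|)$-approximation for \MH{} yields a $2\alpha(N(N+2))$-approximation for DFVS on directed graphs $(V,A)$ with $N=|V|+|A|$. In particular, ratio $O(\log|X|)$ for \MH{} implies ratio $O(\log|V|)$ for DFVS.
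\end{corollary}

\begin{proof}
Take $k=1$ in the proof of Theorem~\ref{thm:fromdfvs}. Then $|X|=N(N+2)$ and $|U|\le2\alpha(|X|)\tau$. For the last statement, note that $N\le|V|+|V|^2$.
\end{proof}

Lastly, every constant-factor hardness result for DFVS carries over through Theorem~\ref{thm:fromdfvs}. This includes the bounds that~\cite{CycleKiller} derives from Vertex Cover. It also includes the main theorem of the preprint~\cite{OpenAI}, which states that for each fixed $c\ge1$ it is NP-hard to approximate unweighted DFVS within a factor $c$. Combining that theorem with Theorem~\ref{thm:fromdfvs}, or with its original version in~\cite{CycleKiller}, gives the following.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, there is no constant $c$ for which \MH{} has a $c$-approximation.
\end{corollary}

\end{document}
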